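\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\DT}{DT}

\begin{document}

\title{The Convergence of Non-commutative Donaldson--Thomas Series of Local Calabi--Yaus}
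\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a graded superpotential algebra which is a non-commutative crepant resolution of an isolated three-fold singularity. We prove that its framed Donaldson--Thomas invariants grow subexponentially, and that their generating series converges on the whole region $|q|<1$, where $q$ is the variable counting points. We deduce that the series for all King stability conditions are Taylor expansions of a single function, and that the stability data of $A$ are analytic, as Kontsevich and Soibelman predicted for local Calabi--Yau three-folds. No torus localization is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Many non-compact Calabi--Yau three-folds $X$ are derived equivalent to the algebra $A$ of a quiver with superpotential. Segal \cite{Segal} computed the superpotential when $X$ is the canonical bundle of a del Pezzo surface, and defined Donaldson--Thomas invariants counting stable $A$-modules. He suggested that their generating series should be the Taylor expansions of one function, attached to the whole space of stability conditions.

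Wall-crossing \cite{JS,KS1} has since explained how these series are related as \emph{formal} series. To get a function one has to know that they converge. Kontsevich and Soibelman \cite{KS2} call stability data with this property \emph{analytic}. They expect the stability data of local Calabi--Yau three-folds to be analytic, with exponentially bounded invariants, and those of compact ones not to be \cite[\S3.9]{KS2}. We prove convergence, on a large explicit domain, for the following algebras.

\medskip
\noindent\textbf{Hypothesis.} $A$ is the Jacobi algebra of a finite quiver $Q$ with a potential, homogeneous for some positive grading of the arrows. It is a non-commutative crepant resolution $\End_R(\bigoplus_{i\in Q_0}M_i)$, in the sense of \cite{VdB}, of a three-dimensional connected graded Gorenstein ring $R$ with at most an isolated singularity. The ranks $\delta_i$ of the $M_i$ have no common factor.
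\medskip

The vector $\delta=(\delta_i)$ is the class of a point. Fix a vertex $i$, and let $\DT_i(d)$ be the Behrend-weighted Euler characteristic of the scheme of quotients of the projective module $P_i=Ae_i$ with dimension vector $d$. The \emph{non-commutative Donaldson--Thomas series} \cite{Sz} is
$$Z_i(x)=\sum_d \DT_i(d)\,x^d .$$

\begin{thm}\label{main}
There is a constant $C$ such that
$$|\DT_i(d)|\le \exp\big(C\,|d|^{5/6}\log |d|\big)\qquad\text{whenever }|d|\ge2.$$
The series $Z_i$ converges absolutely and locally uniformly on
$$\{x\in(\C^*)^{Q_0} : |q|<1\},\qquad q=x^\delta .$$
\end{thm}

So $Z_i$ is entire in the logarithms of all the variables transverse to $q$. For a general King stability parameter $\theta$ we have framed invariants $\DT_i(d,\theta)$ and unframed Joyce--Song invariants $J_\theta(d)$.

\begin{thm}\label{second}
There is a constant $C$, independent of $\theta$, with the following properties.
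\begin{enumerate}
\item $|\DT_i(d,\theta)|\le C^{|d|}$ for all $\theta$ and $d$.
\item $|J_\theta(d)|\le C^{|d|}$ whenever the Euler form vanishes on the lattice $\ker\theta$, in particular at a generic point of any wall.
\end{enumerate}
Moreover the stability data of $A$ are analytic, and so are all stability data in the same connected component.
\end{thm}

The proof attaches to each $\theta$ a system of holomorphic coordinates on one fixed germ of a manifold. Up to signs, the framed series for the various $\theta$ are the expansions of one function in these coordinates.

For toric three-folds the numbers $\DT_i(d)$ of a dimer algebra count molten crystals with signs \cite{Sz,MR}, so they can be estimated combinatorially. Bridgeland, Del Monte and Giovenzana \cite{BDG} proved analyticity for local $\mathbb{P}^1\times\mathbb{P}^1$ by computing all the invariants at special stability conditions. Our theorems need neither torus localization nor explicit formulas. They apply, for instance, to every geometric helix on every del Pezzo surface.

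There are things we do not achieve. The exponent $5/6$ is presumably not optimal; the toric examples suggest $2/3$. We do not treat non-isolated singularities, or local Calabi--Yaus that have no quiver description. We also make no claim about the large-volume series of $X$, which in general has powers of $q$ far too negative for convergence on $|q|<1$.

\subsection{An example}

If $A=\C[x,y,z]$ then $Z$ is, up to the sign of $q$, the MacMahon function $M(q)=\prod(1-q^l)^{-l}$. This has a natural boundary on $|q|=1$, so the domain in Theorem \ref{main} cannot be enlarged in general.

For local $\mathbb{P}^2$ the quiver has three vertices, joined cyclically by triple arrows. Modules supported on two vertices are representations of the $3$-Kronecker quiver, and their invariants $J_\theta(d)$ really do grow exponentially \cite{Re}. So the bound in Theorem \ref{second} has the right shape. Exponentially large numbers therefore enter the wall-crossing formula for $Z_i$, and we have to explain why they leave so little trace.

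\subsection{The idea of the proof}

A quotient of $P_i$ of dimension $n$ behaves like a three-dimensional region of volume $n$. Its class is a multiple of $\delta$, up to a boundary term of size $n^{2/3}$. If we assemble it from semistable constituents then the points contribute a MacMahon factor, and the other constituents should be governed by the boundary.

Those constituents can still have dimension comparable to $n$, just as the module corresponding to $\cO_{\mathbb{P}^2}(j)$ has dimension about $j^2$. But we can move to $X$, break them up by further wall-crossing, and tensor each fragment with a line bundle that makes it small. What remains is a collection of modules of total dimension $O(n^{5/6})$. The invariants of these modules are determined by the numbers $\DT_j(d')$ with $|d'|=O(n^{5/6})$, and this closes an induction.

The breaking up happens in a periodic two-dimensional scattering diagram, modelled on Bousseau's diagram for $\mathbb{P}^2$ \cite{Bo}. The comparison of King stability with tilted slope stability, and the use of a discriminant to control walls, follow ideas in \cite{BM,BCZ,BMS}.

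\subsection{Notation and basics}

Apart from the $P_i$, modules are finite-dimensional. Put $\Gamma=\Z^{Q_0}$ and $|d|=\sum|d_i|$. The Euler form $\langle\,,\rangle$ on $\Gamma$ is skew. We write $\delta^\perp$ for the space of real linear functions on $\Gamma$ vanishing on $\delta$. The letters $C$ and $c$ denote positive constants, which may change from line to line and depend only on $A$ and on choices made once and for all.

For linear $\theta:\Gamma\to\R$, let $\cF(\theta)$ be the category of modules all of whose submodules have $\theta\ge0$. Let $\cT(\theta)$ be the category of modules all of whose non-zero quotients have $\theta<0$. This is a torsion pair, with tilted heart
$$\cH(\theta)=\langle \cF(\theta),\cT(\theta)[-1]\rangle .$$
We have $\theta\ge0$ on $\cH(\theta)$. The objects with $\theta=0$ form the category $\cS(\theta)$ of $\theta$-semistable modules \cite{King}. The number $\DT_i(d,\theta)$ is the weighted Euler characteristic of the scheme of maps $P_i\to E$, where $E\in\cF(\theta)$ has class $d$ and the cokernel lies in $\cT(\theta)$. Thus $\DT_i(d)=\DT_i(d,0)$. Finally put
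$$B(m)=\max\Big(1,\ \max_{i,\;0<|d|\le m}|\DT_i(d)|^{1/|d|}\Big).$$

\section{Counting modules}

\subsection{Wall-crossing}

A closed strictly convex cone in $\Gamma_\R$ determines a pro-nilpotent Lie algebra. It consists of the series in the monomials $x^\gamma$, for $\gamma\ne0$ in the cone, with bracket $\{x^\alpha,x^\beta\}=\langle\alpha,\beta\rangle x^{\alpha+\beta}$. It also acts on further variables $y_i$, by $\{x^\alpha,y_i\}=\alpha_ix^\alpha y_i$. For any $\theta$, an element $f$ of the corresponding group factors uniquely as
$$f=f_{\theta<0}\,f_{\theta=0}\,f_{\theta>0},$$
where the logarithm of each factor involves only the classes indicated. We put $f_{\theta\ge0}=f_{\theta=0}f_{\theta>0}$. Up to any given order, uniqueness gives
\begin{equation}\label{local}
f_{\theta'=0}=(f_{\theta=0})_{\theta'=0}\qquad\text{for $\theta'$ close enough to $\theta$.}
\end{equation}

We use the following standard results from the theory of motivic Hall algebras. Signs depending on $d$ will never matter, and we write them as $\pm$.

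\begin{enumerate}
\item[(W1)] The category $\cS(\theta)$ integrates to the group element $\exp\sum\pm J_\theta(d)x^d$, where the sum is over classes of its non-zero objects. Let $g$ be the element for $\theta=0$, that is, for all modules. Then $\cT(\theta)$, $\cS(\theta)$ and $\cF(\theta)$ integrate to $g_{\theta<0}$, $g_{\theta=0}$ and $g_{\theta\ge0}$. See \cite[\S7]{JS} and \cite{Br}.

\item[(W2)] We have $g_{\theta\ge0}(y_i)=y_i\sum_d\pm\DT_i(d,\theta)x^d$. This is the framed identity of \cite{Br}, integrated with Behrend weights as in \cite[\S7.4]{JS}. The weights agree up to sign because forgetting the framing is a smooth map.

\item[(W3)] Integration also respects Harder--Narasimhan identities in a tilted heart. Precisely, identify complexes of modules with compactly supported complexes on a crepant resolution $X$, and let $\cC$ be the twist of some $\cH(\theta)$ by a line bundle. Suppose that a subcategory of $\cC$ has two Harder--Narasimhan decompositions, whose pieces are twists and shifts of categories $\cS(\theta')$ with classes in a common strictly convex cone. Then the two ordered products of group elements are equal.

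The input here is the pair of Behrend function identities for complexes \cite{Toda}. They are stated there for projective $X$, but the proof is local on the stack of complexes and uses its $(-1)$-shifted symplectic structure. For compactly supported complexes that structure is provided by \cite{BD}.

\item[(W4)] The Joyce--Song invariant of zero-dimensional sheaves of length $l$ on $X$ is $-e(X)\sum_{j|l}j^{-2}$, where $e(X)$ is the Euler number \cite[\S\S6.3, 6.7]{JS}.
\end{enumerate}

\subsection{Some crude estimates}

We can afford to lose a power of $n$ for every constituent, so we need very little about the combinatorics of wall-crossing.

\begin{lem}\label{words}
Let $f=\exp\sum a(\alpha)x^\alpha$. The logarithm of any of the factors of $f$ above is the corresponding part of $\sum a(\alpha)x^\alpha$, plus a sum
$$\sum_{m\ge2}\ \sum_{\alpha_1,\dots,\alpha_m} \kappa(\alpha_1,\dots,\alpha_m)\,a(\alpha_1)\cdots a(\alpha_m)\,\{x^{\alpha_1},\{\dots,x^{\alpha_m}\}\}$$
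with $|\kappa|\le C^m$. If $\theta$ vanishes on every $\alpha_j$ then $\kappa=0$.
\end{lem}
\begin{proof}
Work in the free associative algebra on symbols $z_\alpha$, with $f=\exp\sum z_\alpha$. A non-empty word can occur in only one of the three factors, namely the one selected by its total class. So the coefficients of words of length $m$ in the factors are bounded by $b_m$, where $b=\sum_{m\ge1}b_mz^m$ solves $b=z/(1-z)+3b^2+b^3$. This series converges, so $b_m\le C^m$. A bound of the same form holds for products of factors and for their logarithms, and the Dynkin--Specht--Wever formula converts words to brackets. For the last statement, set $z_\alpha=0$ whenever $\theta(\alpha)\neq0$.
\end{proof}

\begin{lem}\label{absorb}
Let $B,K\ge1$. Suppose that numbers $a_s$ have weights $w_s\ge1$ and satisfy
$$|a_s|\le (BK)^{w_s}+\sum_{m\ge2}K^{m-1}\sup_{w_{s_1}+\dots+w_{s_m}\le w_s}|a_{s_1}\cdots a_{s_m}|.$$
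Then $|a_s|\le B^{w_s}(4K)^{2w_s-1}$.
\end{lem}
\begin{proof}
Use induction on the integer part of $w_s$. Relative to the claimed bound, the first term is at most $1/4$ and the $m$th term is at most $4^{1-m}$.
\end{proof}

The framed invariants control the unframed ones.

\begin{lem}\label{crude}
Let $n\ge2$ and $|\alpha|\le n$. For any $\theta$, the coefficient of $x^\alpha$ in the logarithm of any factor of $g$ has absolute value at most $(B(|\alpha|)\,n^C)^{|\alpha|}$.
\end{lem}
\begin{proof}
Write $\log g=\sum a(\alpha)x^\alpha$ and choose $i$ with $\alpha_i\ge1$. By (W2) with $\theta=0$, the number $\alpha_ia(\alpha)$ is $\pm\DT_i(\alpha)$ plus a sum over decompositions of $\alpha$ into $m\ge2$ dimension vectors. There are at most $n^{C(m-1)}$ of these for each $m$, and each contributes at most $n^{Cm}$ times the product of the $m$ corresponding coefficients. Lemma \ref{absorb}, with weight $|\alpha|$, bounds $a(\alpha)$. Now apply Lemma \ref{words}.
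\end{proof}

\subsection{An isoperimetric inequality}

This is the step that needs the singularity to be isolated. It is in the spirit of Green's theorem on restriction to a general hyperplane.

\begin{prop}\label{iso}
Let $\lambda\in\delta^\perp$. Any quotient $E$ of $P_i$ of dimension $n$ has $|\lambda(E)|\le C_\lambda n^{2/3}$.
\end{prop}
\begin{proof}
It is enough to treat $\lambda(d)=\delta_ld_j-\delta_jd_l$. The $R$-modules $M=M_j^{\oplus\delta_l}$ and $M'=M_l^{\oplus\delta_j}$ have equal rank. They are locally free away from the origin, since a reflexive module over a regular local ring with Cohen--Macaulay endomorphism ring is free.

Let $\phi$ and $\phi'$ range over finite-dimensional vector spaces that generate $\Hom_R(M,M')$ and $\Hom_R(M',M)$, and put $f=\det(\phi'\phi)\in R$. The maps $\phi,\phi'$ induce maps in both directions between $(e_jE)^{\oplus\delta_l}$ and $(e_lE)^{\oplus\delta_j}$. By Cayley--Hamilton their cokernels are killed by $f$. Hence
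$$|\lambda(E)|\le C\dim E/fE .$$

Let $n_s$ be the dimension of $E/(f_1,\dots,f_s)E$ for general members $f_1,\dots,f_s$ of this family of functions. The family is irreducible and has no base points away from the origin, so some fixed triple of members has a finite zero set. By semicontinuity $n_3\le C$, independently of $E$.

For any commuting operators $f_1,\dots,f_m$ on $E$, the subspace $f_1\cdots f_bE$ lies in $f_1\cdots f_{b-1}E\cap f_bE$. Therefore
$$\dim\frac{E}{f_1\cdots f_bE}\ \ge\ \dim\frac{E}{f_1\cdots f_{b-1}E}+\dim\frac{E}{f_bE}-\sum_{a<b}\dim\frac{E}{(f_a,f_b)E}.$$
Summing over $b$ for general $f_b$ gives $mn_1\le n+m^2n_2/2$. The same argument applied to $E/fE$ gives $mn_2\le n_1+m^2n_3/2$. Together these yield $n_1\le 2n/m+m^2n_3/2$. Take $m=\lceil n^{1/3}\rceil$.
\end{proof}

\section{Passing to the crepant resolution}

\subsection{Modules as two-term complexes}

Fix a chamber $U\subset\delta^\perp$ in the complement of the hyperplanes $d^\perp$ with $0<d<\delta$. By Van den Bergh \cite[Theorem 6.3.1]{VdB}, following Bridgeland, King and Reid, the main component $X$ of the moduli space of $U$-stable modules of class $\delta$ is a projective crepant resolution of $\Spec R$. If $T=\bigoplus T_i$ is the tautological bundle then $R\Gamma(T\otimes-)$ is a derived equivalence. We use it to identify complexes of modules with compactly supported complexes on $X$. Sheaves called $F$ or $G$ will have compact support.

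Using the grading, every module degenerates to a sum of vertex simples. So $\chi(V\otimes-)$ factors through $\Gamma$ for every vector bundle $V$, and line bundles act on $\Gamma$.

Choose an integral $k^\circ\in U$ for which the ample bundle $L=\bigotimes(\det T_i)^{k^\circ_i}$ is very ample. Let $D_j$ be the compact prime divisors of $X$, and write $\ch_1=\sum r_jD_j$. Restricting to a general surface in $|L|$ shows that the matrix $(L\cdot D_j\cdot D_l)$ is negative definite. Hence the $r_j$ are linear functions on $\Gamma$. By Riemann--Roch, every element of $\delta^\perp$ has the form $D\cdot\ch_2+\sum c_jr_j$ for a real divisor $D$. Put
$$r=L^2\cdot\ch_1,\qquad k=k^\circ+\sum_j\epsilon_jr_j ,\qquad k_b=k-br\quad(b\in\R).$$
Here the $\epsilon_j$ are small enough that $k\in U$. We also require that $1$ and the $\epsilon_j$ are linearly independent over $\mathbb{Q}$, and that
\begin{equation}\label{dio}
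|k(d)|\ge c\,|d|^{-C}\qquad\text{whenever }k(d)\ne0 .
\end{equation}
Almost every small choice will do.

The function $k$ is $L\cdot\ch_2$ plus a combination of the $r_j$. So $\mu=k/r$ is a slope function on pure two-dimensional sheaves, with the usual Harder--Narasimhan and Jordan--H\"older filtrations. Tensoring with $L$ increases $\mu$ by one.

\begin{defn}
A \emph{slope tilt at $b$} is the heart $\langle\cF'[1],\cT'\rangle$ given by a torsion pair on compactly supported sheaves, such that $\cF'$ consists of pure two-dimensional sheaves, $k_b\le0$ on $\cF'$, and $k_b\ge0$ on $\cT'$.
\end{defn}

Slope tilts exist for every $b$, and $k_b\ge0$ on each of them.

\begin{lem}\label{geometric}
The heart $\cH(k)$ is a slope tilt at $0$, and $\cS(k)$ is the category of zero-dimensional sheaves. If $G$ is a quotient of a sum of copies of $T^\vee$, then $\theta(G)\ge0$ for every $\theta\in U$.
\end{lem}
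\begin{proof}
Let $\theta\in U$ and $E\in\cH(\theta)$. The sheaves $\cO_p$ lie in $\cH(\theta)$. So by Serre duality $\Ext^j(E,\cO_p)$ vanishes unless $0\le j\le3$, and for $j=3$ it is dual to $\Hom(\cO_p,E)$. The $\cO_p$ are distinct stable modules, so only finitely many of them can map non-trivially to a given module in $\cF(\theta)$.

Thus $E$ is locally a complex of free sheaves in degrees $[-3,0]$, and in degrees $[-2,0]$ away from a finite set. Its cohomology sheaves are torsion, so $H^{-3}(E)=0$ and $H^{-2}(E)$ has finite length. The latter embeds in a sheaf of projective dimension at most one, so it vanishes too. Hence $\cH(\theta)=\langle\cF'[1],\cT'\rangle$ for a torsion pair on sheaves. Sheaves in $\cF'$ have projective dimension at most two, and at most one away from a finite set, so they are pure of dimension two.

If $F\in\cF'$ then $R\Gamma(T\otimes F)$ lies in degrees $1$ and $2$, so $\Hom(T^\vee,F)=0$. Therefore $G\in\cT'$ and $\theta(G)\ge0$.

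Finally, if $E\in\cS(k)$ then $k$ vanishes on both of its cohomology sheaves. By the choice of the $\epsilon_j$ they have dimension at most one, and since $L$ is ample they have dimension zero.
\end{proof}

\subsection{Two inequalities}

We need a bound of Le Potier--Simpson type that is linear in the multiplicity.

\begin{lem}\label{sections}
Fix a vector bundle $V$ and $b\in\R$. If $F$ is pure two-dimensional with all Harder--Narasimhan slopes at most $b$, then $h^0(V\otimes F)\le C_{V,b}\,r(F)$. If the slopes are all at least $b$, then $h^2(V\otimes F)\le C_{V,b}\,r(F)$.
\end{lem}
\begin{proof}
Embedding $V$ in a sum of powers of $L$ reduces the first claim to $V=\cO$. We may assume that $F$ is stable. Then $R$ acts on it by scalars, so it is a sheaf on the scheme-theoretic fibre $X_0$ over the origin. Replace $F$ by the subsheaf generated by its sections.

Fix $S\in|L|$ containing no $D_j$, and put $G=F|_S$. This is globally generated, and $r(F)$ sections generate it away from a finite set. Hence $h^1(G)\le r(F)\,h^1(\cO_{X_0\cap S})$. Also $\chi(G)\le k(F)+Cr(F)\le Cr(F)$. It follows that $h^0(G\otimes L^{-j})\le h^0(G)\le Cr(F)$ for all $j\ge0$. The slopes of pure quotients of $\cO_{X_0}$ are bounded below, so $H^0(F\otimes L^{-m})=0$ for some $m$ depending only on $b$. The restriction sequences now give $h^0(F)\le mCr(F)$.

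For the second claim, $h^2(V\otimes F)=h^0(V^\vee\otimes F^D)$, where $F^D=\mathcal{E}xt^1(F,\cO)$. On pure sheaves this duality preserves $\ch_1$ and negates $\ch_2$. A subsheaf $F'\subset F^D$ gives a generically surjective map $F\to F'^D$. So the slopes of $F^D$ are bounded above, and the first claim applies.
\end{proof}

Choose a real divisor $D$ with $k=L\cdot\ch_2+L\cdot D\cdot\ch_1$, which is possible by negative definiteness. For a constant $a$, put $\psi=\chi(X,-)+D\cdot\ch_2-ar$. Then $\psi(\delta)=1$, and tensoring with $L$ acts by
\begin{equation}\label{twist}
(\psi,k,r)\ \mapsto\ (\psi+k+r/2,\ k+r,\ r).
\end{equation}
It preserves the \emph{discriminant} $\Delta=k^2-2r\psi$.

\begin{prop}\label{ineq}
We can choose $a$, and an integer $h\ge2$, so that the following hold.
\begin{enumerate}
\item Every $\mu$-semistable sheaf has $\Delta\ge2r^2$.
\item Every module $E$ in $\cF(k)$ or in $\cT(k)$ satisfies
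$$r(E)\le C|k(E)|\qquad\text{and}\qquad \psi(E)+\tfrac h2|k(E)|\ge c\,|E| .$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) Twist so that $0\le\mu<1$, and write $D$ as a convex combination of integral divisors. Lemma \ref{sections} gives $\chi(X,F)+D\cdot\ch_2(F)\le Cr(F)$. So $\psi(F)\le-r(F)$ once $a$ is large.

(2) Let $E\in\cF(k)$ have cohomology sheaves $G=H^0(E)$ and $F=H^{-1}(E)$. Then $k(E)=k(G)+|k(F)|$. Since $E$ is a quotient of a free $A$-module, $G$ is a quotient of a sum of copies of $T^\vee$. As $U$ is open, Lemma \ref{geometric} gives
\begin{equation}\label{top}
|\lambda(G)|\le C_\lambda k(G)\le C_\lambda k(E)\qquad(\lambda\in\delta^\perp).
\end{equation}
In particular $r(E)\le r(G)\le Ck(E)$.

Let $\sigma$ be the closed cone spanned by the classes of $\cF(k)$. We claim that $\sigma\cap\{k=r=0\}=\R_{\ge0}\delta$. Take a sequence of modules $E\in\cF(k)$ with $k(E)$ and $r(E)$ both $o(|E|)$. By \eqref{top}, the numbers $\lambda(G)$, $r(F)$ and $L\cdot\ch_2(F)$ are all $o(|E|)$. Let $H$ be very ample, and restrict $T\otimes F(mH)$ to a general member of $|mH|$. We get
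$$\chi(T\otimes F(mH))-\chi(T\otimes F)\le h^0(T\otimes F(mH))+h^1(T\otimes F)\le C_m r(F)+|E|,$$
by Lemma \ref{sections} and because $H^1(T\otimes F)$ embeds in $E$. The left side is $m|\delta|\,H\cdot\ch_2(F)+O_m(r(F))$. As $m$ is arbitrary, $H\cdot\ch_2(F)\le o(|E|)$. Apply this to $H=NL\pm H'$, for any divisor $H'$ and $N\gg0$. It shows that $H'\cdot\ch_2(F)=o(|E|)$. So $\lambda(E)=o(|E|)$ for all $\lambda\in\delta^\perp$, which proves the claim.

On $\sigma\cap\{k=0\}$ we have $r\le0$, with equality only along $\delta$. By compactness of $\sigma\cap\{|d|=1\}$, the function $\psi$ is positive on the non-zero vectors of $\sigma\cap\{k=0\}$ for large $a$. For the same reason $\psi+\frac h2k\ge c|d|$ on all of $\sigma$ for large $h$.

For $E\in\cT(k)$, apply the same argument to the $A^{op}$-module $E^*\in\cF(-k)$. The moduli space for $A^{op}$ and $-U$ is again $X$, with tautological bundle $T^\vee$ and the same $L$. The module $E^*$ corresponds to the complex $E^\vee[3]$, which has the same $\ch_1$ as $E$. So the statements about $r$ and about the cone carry over, and the conclusion follows as before.
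\end{proof}

\subsection{A grid of hearts}

For a point $p=(u,v)$ with $u<v$, put
$$\theta_p=-\psi+\frac{u+v}{2}\,k-\frac{uv}{2}\,r .$$
By \eqref{twist}, tensoring with $L$ translates $p$ by $(1,1)$. The \emph{wall} of a class $\gamma$ is the curve $\theta_p(\gamma)=0$. It is a straight line in the coordinates $(u+v,uv)$. Along it we have
\begin{equation}\label{wall}
k_u(\gamma)\,k_v(\gamma)=\Delta(\gamma)\qquad\text{and}\qquad k_v(\gamma)\,du+k_u(\gamma)\,dv=0 .
\end{equation}
The \emph{grid} is the set of $p$ such that $v-u\ge h$ and at least one of $u,v$ is an integer. Each line of the grid will carry King stability conditions for a twisted copy of the module category. We must show that they agree where the lines cross.

\begin{defn}
A heart $\cB$ is the \emph{$\theta$-tilt} of a heart $\cC$ if $\cB\subset\langle\cC,\cC[-1]\rangle$, we have $\theta\ge0$ on $\cB$, and the objects of $\cB$ with $\theta=0$ lie in $\cC$.
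\end{defn}

Equivalently, $\cB=\langle\cV,\cU[-1]\rangle$ for a torsion pair $(\cU,\cV)$ in $\cC$ with $\theta<0$ on the non-zero objects of $\cU$ and $\theta\ge0$ on $\cV$. There is at most one such torsion pair.

\begin{lem}\label{compare}
Let $\cC,\cC'$ be slope tilts at $b<b'$. Suppose that $\theta>0$ on all semistable sheaves with slope in $[b,b']$. Then a heart is the $\theta$-tilt of $\cC$ if and only if it is the $\theta$-tilt of $\cC'$.
\end{lem}
\begin{proof}
The category $\cN=\cC\cap\cC'[-1]$ consists of pure sheaves with slopes in $[b,b']$, so $\theta>0$ on its non-zero objects. We have torsion pairs $(\cC\cap\cC',\cN)$ in $\cC$ and $(\cN[1],\cC\cap\cC')$ in $\cC'$.

Let $\cB=\langle\cV,\cU[-1]\rangle$ be the $\theta$-tilt of $\cC$. The sign of $\theta$ on images shows that $\Hom(\cU,\cN)=0$. Hence $\cU\subset\cC'$ and $\cB\subset\langle\cC',\cC'[-1]\rangle$. An object of $\cV$ with $\theta=0$ has no non-zero quotient in $\cN$, so it lies in $\cC'$.

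Conversely, let $\cB=\langle\cV',\cU'[-1]\rangle$ be the $\theta$-tilt of $\cC'$. Then $\Hom(\cN[1],\cV')=0$. So $\cV'\subset\cC$ and $\cB\subset\langle\cC,\cC[-1]\rangle$, as required.
\end{proof}

\begin{prop}\label{grid}
For each $p=(u,v)$ on the grid there is a heart $\cB_p$ which is the $\theta_p$-tilt of every slope tilt at every $b\in[u-\eta,v+\eta]$, where $\eta=1/(v-u)$. We have
$$\cB_{(0,v)}=\cH(\tfrac v2k-\psi),\qquad \cB_{(u,0)}=\cH(\psi-\tfrac u2k)[-1],\qquad \cB_{p+(1,1)}=\cB_p\otimes L .$$
Let $\cS_p\subset\cB_p$ consist of the objects with $\theta_p=0$. Then
\begin{equation}\label{support}
k_u(E),\ k_v(E)\ \ge\ c\,|E|\qquad(E\in\cS_p),
\end{equation}
with $c>0$ uniform for $p$ in a bounded set.
\end{prop}
\begin{proof}
Let $Y\ge h/2$. By Proposition \ref{ineq}(2), $Yk-\psi$ is negative on the non-zero objects of $\cT(k)$, and $Yk+\psi$ is positive on the non-zero objects of $\cF(k)$. Therefore
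\begin{equation}\label{nested}
\cF(Yk-\psi)\subset\cF(k),\qquad \cT(Yk+\psi),\ \cS(Yk+\psi)\subset\cT(k).
\end{equation}
It follows that the first two hearts displayed are the $\theta_p$-tilts of $\cH(k)$. Twisting by powers of $L$, we find that for every $p$ on the grid some slope tilt at $u$ or at $v$ has a $\theta_p$-tilt.

A semistable sheaf of slope $\mu$ has
$$\theta_p=\frac{\Delta}{2r}-\frac r2(\mu-u)(\mu-v).$$
By Proposition \ref{ineq}(1) this is positive for $\mu\in[u-\eta,v+\eta]$. So Lemma \ref{compare} gives the first statement.

For \eqref{support}, take $p=(0,v)$; the case $p=(u,0)$ is symmetric, and the rest follow by twisting. On $\cS_p$ we have $\psi=\frac v2k$, so $vk(E)\ge c|E|$ by Proposition \ref{ineq}(2). Also $E$ lies in a slope tilt at $v+\eta$, so $k_{v+\eta}(E)\ge0$. Interpolating linearly gives $k_v(E)\ge\frac{\eta}{v+\eta}k(E)$.
\end{proof}

By \eqref{nested}, as $Y\ge h/2$ increases the category $\cF(Yk-\psi)$ grows and $\cF(Yk+\psi)$ shrinks. The jumps are given by the semistable modules, on which $k$ is strictly positive in the first case and strictly negative in the second. So if $p<p'$ lie on one line of the grid, then $\cB_p[1]\cap\cB_{p'}$ has a Harder--Narasimhan decomposition with pieces $\cS_{p''}$ for $p<p''\le p'$. The later pieces are the subobjects.

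\section{Convergence}

\subsection{A periodic scattering diagram}

Each $\cS_p$ is a twist and shift of a category of semistable modules, so it has a group element $g_p$. We extend these elements to the region $\Sigma$ formed by the closed unit lattice squares contained in $\{v-u\ge h\}$. The boundary $\partial\Sigma$ is a staircase, on which $h\le v-u\le h+1$.

Take one of these squares, with lowest corner $p_0=(u_0,v_0)$ and highest corner $p_1=p_0+(1,1)$. By \eqref{support}, the classes of the categories $\cS_p$ on its boundary lie in a strictly convex cone, on which $k_b\ge c|\gamma|$ for all $b\in[u_0+1,v_0]$. This range of $b$ includes $(u+v)/2$ for every point of the square.

\begin{lem}\label{square}
The ordered products of the $g_p$ along the two paths from $p_0$ to $p_1$ round the square, with later points on the left, are equal. Their common value $f$ satisfies $f_{\theta_p=0}=g_p$ for each $p$ on the boundary.
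\end{lem}
\begin{proof}
By Proposition \ref{grid}, every $\cB_p$ on the boundary is the $\theta_p$-tilt of the single heart $\cH(k)\otimes L^{u_0+1}$, say at the torsion pair $(\cU_p,\cV_p)$. Along either path the classes $\cU_p$ decrease. So the two paths give two Harder--Narasimhan decompositions of $\cU_{p_0}\cap\cV_{p_1}$. Apply (W3), and multiply on the right by $g_{p_0}$.

The factors after $p$ lie in $\cU_p$, so they have $\theta_p<0$. A factor $\cS_{p'}$ before $p$ lies in $\cV_{p'}\subset\cV_p$. It meets $\cS_p\subset\cU_{p'}$ only in zero, so it has $\theta_p>0$.
\end{proof}

We may therefore define $g_p=f_{\theta_p=0}$ at every point of every square. Write $\log g_p=\sum a_p(\gamma)x^\gamma$, and call $(p,\gamma)$ \emph{active} if $a_p(\gamma)\ne0$.

Suppose that $p$ and $p'$ are joined by an arc of the wall of $\gamma$ inside $\Sigma$. Applying \eqref{local} and Lemma \ref{words} at each point of the arc gives a finite sum
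\begin{equation}\label{recursion}
\big(a_p(\gamma)-a_{p'}(\gamma)\big)x^\gamma=\sum_{m\ge2}\ \sum_{\alpha_1+\dots+\alpha_m=\gamma}\kappa\,\prod_j a_{s}(\alpha_j)\ \{x^{\alpha_1},\{\dots,x^{\alpha_m}\}\}
\end{equation}
with $|\kappa|\le C^m$. Here $s$ is a point of the arc lying on the walls of all the $\alpha_j$. These walls do not all coincide, so $s$ is determined by the decomposition.

If $(p,\gamma)$ is active and $p\in\partial\Sigma$, then $\gamma$ is, up to sign and a twist, the class of a semistable module $E$. By periodicity, \eqref{wall} and \eqref{support}, there is a constant $C_0$ with $|E|\le C_0\sqrt{\Delta(\gamma)}$. Define the \emph{weight}
$$w(\gamma)=C_0\sqrt{\Delta(\gamma)} .$$

\begin{prop}\label{descent}
Let $(p,\gamma)$ be active, with $p=(u,v)$. Then $\Delta(\gamma)>0$ and $w(\gamma)\ge1$. If $n\ge\max(2,|u|,|v|,w(\gamma))$, then
$$|a_p(\gamma)|\le\big(B(w(\gamma))\,n^C\big)^{w(\gamma)} .$$
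\end{prop}
\begin{proof}
\emph{Positivity.} We first show that active pairs in a given square have $k_u,k_v>0$, and have $\Delta$ bounded below by a positive constant. On the boundary of the square this is \eqref{support}. In general we use induction on $k_{v_0}(\gamma)$. We have $k_u(\gamma)+k_v(\gamma)>0$ throughout the square, so the wall is a graph over $v-u$ and we can follow it to the boundary. By \eqref{wall} it is enough to bound $\Delta(\gamma)$ from below. By \eqref{recursion}, either $\gamma$ is active at a boundary point, or it is a sum of smaller classes $\alpha_j$ active at one point $s$. In the second case the induction hypothesis, \eqref{wall} at $s$, and the Cauchy--Schwarz inequality give
\begin{equation}\label{super}
\sum_j\sqrt{\Delta(\alpha_j)}\le\sqrt{\Delta(\gamma)} .
\end{equation}

\emph{Descent.} By \eqref{wall} we can now follow the wall of any active pair with $u$ increasing and $v$ decreasing, until it reaches a point $p'\in\partial\Sigma$. Apply \eqref{recursion} to this arc, and repeat for each active pair $(s,\alpha_j)$ that occurs. Both coordinates of every point that we visit lie in $[u,v]$, so only finitely many squares are involved. The process therefore terminates, by \eqref{super} and the lower bound on $\Delta$.

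It follows that every active class $\alpha$ that we meet is a sum of classes active on $\partial\Sigma$, with total weight at most $w(\alpha)$. So $w(\alpha)\ge1$. Each summand is, up to sign, the twist of a module by $L^j$ with $|j|\le n$. So $|\alpha|\le Cn^2w(\alpha)$.

\emph{The estimate.} In each use of \eqref{recursion}, all the classes and their partial sums thus have norm at most $Cn^3$. Hence the terms with $m$ parts contribute at most $n^{C(m-1)}$ times the largest product $\prod|a_s(\alpha_j)|$, and $\sum w(\alpha_j)$ is at most the weight of the total class. The term on $\partial\Sigma$ is, up to sign, a coefficient of some $\log g_{\theta=0}$, at a dimension vector of size at most its weight. So Lemma \ref{crude} bounds it, and Lemma \ref{absorb} finishes the proof.
\end{proof}

\subsection{The framed series}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|d|=n\ge2$, and suppose that $\DT_i(d)\ne0$. By Proposition \ref{iso},
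\begin{equation}\label{final}
|k(d)|,\ |r(d)|\le Cn^{2/3}.
\end{equation}
By (W2), $\pm\DT_i(d)$ is the coefficient of $y_ix^d$ in $g_{k<0}\big(g_{k\ge0}(y_i)\big)$. Suppose that $y_ix^{d'}$ occurs in $g_{k\ge0}(y_i)$, with $d'\le d$. Then there is a map from $P_i$ to a module of class $d'$ whose cokernel is in $\cT(k)$. Applying Proposition \ref{iso} to its image gives
\begin{equation}\label{middle}
k(d')\le Cn^{2/3}.
\end{equation}
So we need only keep the intermediate classes $d'$ that satisfy this bound.

The filtrations described after Proposition \ref{grid} give ordered factorizations
\begin{align*}
g_{k\ge0}&=g_{k=0}\cdot\prod_{Y>h/2}g_{Yk-\psi=0}\cdot g_{\frac h2k-\psi\ge0},\\
g_{k<0}&=g_{\frac h2k+\psi<0}\cdot\prod_{Y\ge h/2}g_{Yk+\psi=0}.
\end{align*}
Expand all the exponentials. By Lemma \ref{geometric} the factor $g_{k=0}$ counts zero-dimensional sheaves. Since $\delta$ is in the kernel of the Euler form, (W4) shows that it acts as multiplication by a series in $q$ dominated by $M(q)^C$. The coefficients of that series up to order $n$ have sum at most $\exp(Cn^{2/3})$.

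The other factors contribute a sum over sequences $\alpha_1,\dots,\alpha_m$ of classes of modules. The first few lie in $\cF(k)$ and add up to $d'$ modulo $\delta$, and the rest lie in $\cT(k)$. By \eqref{final} and \eqref{middle},
$$\sum|k(\alpha_j)|=2k(d')-k(d)\le Cn^{2/3}.$$
By Proposition \ref{ineq}(2), the positive $r(\alpha_j)$ have sum at most $Cn^{2/3}$. All the $r(\alpha_j)$ add up to $r(d)$, so also $\sum|r(\alpha_j)|\le Cn^{2/3}$.

Suppose that $\alpha_j$ comes from $g_{\frac h2k-\psi\ge0}$ or from $g_{\frac h2k+\psi<0}$. Then $\psi(\alpha_j)\le\frac h2|k(\alpha_j)|$, so $|\alpha_j|\le C|k(\alpha_j)|$. In this case put $w_j=|\alpha_j|$, and bound the coefficient of $\alpha_j$ by Lemma \ref{crude}.

Otherwise the coefficient of $\alpha_j$ is $\pm a_p(\pm\alpha_j)$, with $p=(0,2Y)$ or $(-2Y,0)$. Here $Y=|\psi(\alpha_j)/k(\alpha_j)|\le n^C$ by \eqref{dio}. In this case put $w_j=w(\alpha_j)$, and use Proposition \ref{descent}.

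In both cases
$$1\le w_j\le C\Big(|k(\alpha_j)|+\sqrt{|r(\alpha_j)|\,|\alpha_j|}\Big).$$
Since $\sum|\alpha_j|\le n$, the Cauchy--Schwarz inequality gives
$$m\le\sum w_j\le W:=Cn^{5/6}.$$
So the product of the coefficients is at most $(B(W)n^C)^W$. There are at most $n^{CW}$ sequences, and the Poisson brackets contribute at most $n^{CW}$ to each. We conclude that
\begin{equation}\label{bootstrap}
\log|\DT_i(d)|\le Cn^{5/6}\big(\log B(Cn^{5/6})+\log n\big).
\end{equation}
For large $n$ this gives $\frac1n\log|\DT_i(d)|\le\frac12\log B(n-1)+1$. Hence $\log B(n)\le\max(\log B(n-1),2)$, and $B$ is bounded. Now \eqref{bootstrap} is the required estimate.

Finally, if $\DT_i(d)\neq0$ then Proposition \ref{iso} gives
$$\log|x^d|=\frac{|d|}{|\delta|}\log|q|+O(|d|^{2/3}),$$
uniformly for $x$ in a compact subset of $(\C^*)^{Q_0}$. Convergence for $|q|<1$ follows.
\end{proof}

The monomial $x^\beta\prod_iy_i^{-\langle e_i,\beta\rangle}$, where $e_i$ is the $i$th basis vector of $\Gamma$, is fixed by the whole group. So (W2) gives the following.

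\begin{cor}\label{mero}
The Donaldson--Thomas transformation $g$ is given by
$$g(y_i)=y_i\tilde Z_i(x),\qquad g(x^\beta)=x^\beta\prod_i\tilde Z_i(x)^{\langle e_i,\beta\rangle},$$
where $\tilde Z_i$ has the same coefficients as $Z_i$ up to sign. It is holomorphic near $x=0$ and meromorphic on the whole region $0<|q|<1$.
\end{cor}

\subsection{Other stability conditions}

It remains to factorize $g$. That the factors of a convergent transformation converge is a theorem of Kontsevich and Soibelman \cite{KS2}. We include an argument because we want uniformity in $\theta$.

\begin{proof}[Proof of Theorem \ref{second}]
By Corollary \ref{mero}, $g$ is a map $z\mapsto ze^{F(x)}$ on the coordinates $z=(x,y)$, where $F$ is a vector of convergent series vanishing at $0$. Split the non-zero dimension vectors into $\{\theta\ge0\}$ and $\{\theta<0\}$, or into $\{\theta>0\}$ and $\{\theta\le0\}$. This gives a formal factorization of our map as $\phi_2\circ\phi_1$. Let $\Pi$ be the projection onto the monomials belonging to $\phi_1$.

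Give power series the Banach algebra norm $\sum|c_d|\varepsilon^{|d|}$, for which $\Pi$ has norm at most one. Consider the equation
$$V=-\Pi\,F(xe^{V}),$$
where the exponent on the right uses the $x$-components of $V$. For small $\varepsilon$, independent of $\theta$, the right side is a contraction of the unit ball. So there is a solution in that ball. The composite of $g$ with $z\mapsto ze^V$ is $z\mapsto z\exp\big((1-\Pi)F(xe^V)\big)$. By uniqueness of factorizations, these two maps are $\phi_2$ and $\phi_1^{-1}$ respectively. The same argument with $\Pi=1$ bounds their inverses.

Thus $g_{\theta\ge0}$, $g_{\theta>0}$ and $g_{\theta=0}$ all have the form $z\mapsto ze^{V(x)}$, with $V$ bounded on a fixed polydisc, uniformly in $\theta$. Now (1) follows from (W2). If the Euler form vanishes on $\ker\theta$ then
$$\log\big(g_{\theta=0}(y_i)/y_i\big)=\sum_d\pm d_i\,J_\theta(d)\,x^d,$$
which gives (2).

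For a central charge with heart the category of modules, the stability data are represented by two elements: $g$, and its image under $\gamma\mapsto-\gamma$. Both converge, so the data are analytic in the sense of \cite{KS2}. The main theorem of \cite{KS2} says that analytic stability data form an open and closed subset of the space of all stability data. This gives the last statement.
\end{proof}

The transformations $g_{\theta\ge0}$ are the holomorphic changes of coordinates promised in the introduction. By (W2), the expansion of the single function $y_i$ in the coordinates belonging to $\theta$ is $y_i\sum_d\pm\DT_i(d,\theta)x^d$.

\end{document}
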